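\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\Cp}{\mathsf C}

\title{Rare-Event Simulation for L\'evy Processes at Polylogarithmic Cost,\\ without Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a L\'evy process reaches level $na$ by time $n$ while all its upward jumps stay below $nb$. For centered regularly varying processes, strongly efficient estimators were known when $a/b$ is not an integer and the marginal laws satisfy a H\"older condition. We remove both hypotheses and obtain an unbiased estimator with vanishing relative error and cost polylogarithmic in $n$. The construction works for every L\'evy process, at a cost polynomial in $\log n$ and in the logarithm of the reciprocal probability. When $a/b$ is not an integer, a simpler estimator has vanishing relative error at bounded cost. When $a/b$ is an integer, we prove that bounded cost is impossible in the same model of computation.
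\end{abstract}

\section{INTRODUCTION}

In this paper we construct unbiased estimators for the probabilities of the events
\begin{equation}\label{An}
A_n=\Big\{\sup_{t\le n}X(t)\ge na,\ \ \sup_{t\le n}\big(X(t)-X(t-)\big)<nb\Big\},\qquad a,b>0,
\end{equation}
where $X$ is a L\'evy process. Such events model ruin under a reinsurance contract that caps individual claims. If $X$ is centered and heavy-tailed, they are typically caused by several large jumps \cite{RBZ}.

Chen, Blanchet, Rhee and Zwart \cite{CBRZ} gave a strongly efficient importance sampler for multiple-jump events of random walks and compound Poisson processes. Wang and Rhee \cite{WR20} extended it to infinite activity, using the stick-breaking approximation (SBA) of \cite{GMU} and the debiasing method of \cite{RG}. Their main theorem gives bounded relative error for centered regularly varying $X$ under two further hypotheses:
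\begin{equation}\label{old}
a/b\notin\mathbb Z,\qquad\qquad \P\big(X^{<z}(t)\in[y,y+\delta]\big)\le \frac{C\delta^{\theta}}{t^{\lambda}\wedge1}\quad(z\ge z_0,\ t>0,\ y\in\mathbb R,\ \delta\le1).
\end{equation}
Here $X^{<z}$ is $X$ without its jumps of size at least $z$. Their later paper \cite{WR23}, the strongest result we know for this problem, adds a Gaussian approximation of the small jumps \cite{AR} for the case where increments cannot be sampled. It assumes the continuity condition with $\theta=1$ and rests on the same large deviations.

Each hypothesis in \eqref{old} reflects a difficulty. The first concerns the cause of the event. If $a/b=k$ is an integer, $k$ jumps just below $nb$ compete with $k+1$ jumps. The outcome depends on local features of the L\'evy measure that regular variation does not determine; see \cite{Cha,CB} for related asymptotics. So there is no fixed scenario for an importance sampler to imitate. The second concerns the SBA error at a barrier, which is also controlled by a H\"older assumption in \cite{GMU}. The condition in \eqref{old} fails for as simple a model as a centered sum of a gamma process and Pareto jumps, whose law at time $t$ gives mass of order $\delta^t$ to an interval of length $\delta$.

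We overcome both difficulties. Theorem~\ref{T1} treats first passage of an arbitrary L\'evy process, with no assumption on tails, moments or smoothness. For regularly varying $X$ and all $a,b>0$ it gives relative error $O(1/\log n)$ at cost $(\log n)^{O(1)}$ (Corollary~\ref{Cor}). A variant needs only the generating triplet. For $a/b\notin\mathbb Z$, Theorem~\ref{T2} gives vanishing relative error at cost $O(1)$, again without the continuity condition. By comparison, the estimator of \cite{WR20} draws at least $2\log_2n$ increments per replication. Theorem~\ref{T3} shows that for $a/b\in\mathbb Z$ a cost of order $\log n/\log\log n$ is unavoidable.

Several ingredients have earlier sources. Rounding tail probabilities on a geometric grid inside a recursion comes from approximate counting of knapsack solutions \cite{GKM}, and was applied to sums of random variables in \cite{LS}. We use a randomized, unbiased form of it. Convolving empirical measures is an instance of product-form estimation \cite{KCJ}. Stratifying by the number of large jumps follows the idea of \cite{CBRZ,WR20}. Vanishing relative error for single-jump events of random walks was obtained in \cite{MJB}. The main new estimates are Lemmas~\ref{Lsba}, \ref{Lcomp} and~\ref{Lpool}, which hold for all L\'evy processes.

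Section~\ref{S2} collects preliminaries, Section~\ref{S3} describes the estimators, and Section~\ref{S4} states the theorems and outlines the argument. Full proofs are in the appendices.

\section{PRELIMINARIES}\label{S2}

Let $Y$ be a L\'evy process with Gaussian coefficient $\sigma$ and L\'evy measure $\nu$, and put $M(t)=\sup_{s\le t}Y(s)$. Deleting from the path all jumps $>z$ (respectively $\ge z$) gives $Y^{\le z}$ (respectively $Y^{<z}$). We allow $Y^{\le 0}$ when $\nu(0,\infty)<\infty$. For $\delta>0$ write
\[
Y(t)=d_\delta t+W_\delta(t)+(\text{sum of the jumps of modulus}>\delta\text{ up to time }t),
\]
where $W_\delta$ is a martingale with variance rate $v_\delta=\sigma^2+\int_{|y|\le\delta}y^2\nu(dy)$. As in \cite{Pru}, set
\[
h(\delta)=v_\delta/\delta^2+\nu(|y|>\delta)=\sigma^2/\delta^2+\int\min(1,y^2/\delta^2)\,\nu(dy).
\]
This function is continuous and nonincreasing, and vanishes at infinity. If $h(0+)<\infty$, then $Y$ is compound Poisson with rate $h(0+)$ plus a drift, which we call $d_0$. Doob's inequalities and the bound $e^y-1-y\le y^2$ for $y\le1$ give
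\begin{equation}\label{doob}
\P\Big(\sup_{s\le t}|W_\delta(s)|\ge\delta/2\Big)\le \frac{4tv_\delta}{\delta^2},\qquad
\P\Big(\sup_{s\le t}W_\delta(s)\ge r\delta\Big)\le \exp\Big(\frac{tv_\delta}{\delta^2}-r\Big).
\end{equation}
Given a horizon $T$ and a level $x>0$, we denote by $H$ any number such that
\begin{equation}\label{H}
\P(M(t)\ge x)\le Ht\qquad(0<t\le T).
\end{equation}
One may always take $H=4h(x)+2|d_x|/x$. Indeed, \eqref{H} is then trivial if $|d_x|t\ge x/2$, and otherwise follows from \eqref{doob}.

Let $t_0=T$ and $t_j=U_jt_{j-1}$, with $U_j$ independent and uniform on $(0,1)$. The points $t_1,t_2,\dots$ form a Poisson process on $(0,T)$ with intensity $dt/t$, and the intervals between them are the \emph{sticks}. For a path $\xi$ started at $0$, put $\xi_j=\xi(t_{j-1})-\xi(t_j)$ and
\[
S_m=\sum_{j=1}^m\xi_j^++\xi(t_m)^+,\qquad S_\infty=\sum_{j\ge1}\xi_j^+ .
\]
Then $S_m\uparrow S_\infty$. The following identity goes back to \cite{PU}.

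\begin{result}[Theorem 1 of \cite{GM}]\label{Rsb}
If $\xi=Y$ is any L\'evy process, independent of the sticks, then $(Y(T),S_\infty)$ has the same law as $(Y(T),M(T))$.
\end{result}

We also need the Kolmogorov--Rogozin--Esseen inequality in its infinitely divisible form.

\begin{result}[\cite{Ess}; Chapter III of \cite{Pet}]\label{Rconc}
There is an absolute constant $C_0\ge1$ such that every L\'evy process satisfies $\P(Y(t)\in[y,y+\delta])\le C_0(th(\delta))^{-1/2}$ for all $t,\delta>0$ and $y\in\mathbb R$.
\end{result}

\begin{result}[\cite{Mas}]\label{Rdkw}
The empirical measure of $m$ independent samples is within Kolmogorov distance $\beta$ of their law with probability at least $1-2e^{-2m\beta^2}$.
\end{result}

An unbiased sequence of estimators $(L_n)$ of $\P(A_n)$ is \emph{strongly efficient} if $\Var L_n=O(\P(A_n)^2)$. It has \emph{vanishing relative error} if $\Var L_n=o(\P(A_n)^2)$. We write $\pt y$ for the unit mass at $y$, and $C$ for absolute constants that may change from line to line.

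\section{THE ALGORITHM}\label{S3}

\subsection{The Rare Events and the Model of Computation}

The processes of \cite{WR20} are covered by the following assumption. Theorem~\ref{T1} does not need it.

\begin{assumption}\label{RV}
$\E|X(1)|<\infty$, $\E X(1)=0$, and $y\mapsto\nu[y,\infty)$ is regularly varying at infinity with index $-\alpha<-1$.
\end{assumption}

Put $l^*=\lfloor a/b\rfloor+1$. The jumps of size at least $nb$ are independent of $X^{<nb}$, so
\begin{equation}\label{red}
\P(A_n)=e^{-n\nu[nb,\infty)}\,p,\qquad p=\P(M(T)\ge x),\qquad Y=X^{<nb},\quad T=n,\quad x=na.
\end{equation}
It therefore suffices to estimate $p$ for a general triple $(Y,T,x)$.

We charge one unit for real arithmetic, elementary functions, and uniform or Gaussian draws. We also charge one unit for each of the following operations.
\begin{itemize}
\item[(O1)] Evaluate $\nu(y,\infty)$, $\nu[y,\infty)$ or their generalized inverses, for $y\ge0$.
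\item[(O2)] Draw $Y^{\le z}(t)$ or $Y^{<z}(t)$, for a chosen $z$ and $t\le T$.
\item[(O3)] For $Y$ or $Y^{\le z}$, evaluate $d_\delta$, $v_\delta$, $h(0+)$, the negative tail of the L\'evy measure or its inverse, or solve $h(\delta)=c$.
\end{itemize}
The algorithm of \cite{WR20} uses (O1) and (O2), the latter at a single truncation level. Operations (O1) and (O3) are computations with the triplet alone.

\subsection{Removing the Stick-Breaking Bias}

Let $I_m=\I\{S_m\ge x\}$, and let $m_0$ be a starting index that may depend on the sticks. Let $\tau$ be independent of everything else, with $\P(\tau\ge j)=\rho^j$ for $j\ge0$ and $\rho=0.95$. Following \cite{RG}, define
\begin{equation}\label{D}
D=\sum_{j=1}^{\tau}\rho^{-j}\,(I_{m_0+j}-I_{m_0+j-1})\ \ge 0.
\end{equation}
Computing $D$ takes $m_0+\tau+1$ increments of the path.

\subsection{Unbiased Sketches of a Tail}\label{Ssk}

Fix a large integer $\kappa$. For probability measures on $\mathbb R$, write $\mu'\preceq_\eps\mu$ if
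\[
\mu'[y,\infty)\le e^{\eps}\big(\mu[y,\infty)+\eps e^{-\kappa}\big)\qquad\text{for all }y.
\]
Two rules follow directly from this definition. The indices $\eps$ add when such relations are chained or convolved. The relation is preserved by mixtures with common weights, and by taking the image $\mu^+$ of $\mu$ under $y\mapsto y^+$.

We now define a random \emph{compression} $\Cp_\eps\mu$, for $\eps\in(0,1)$. Let $r=\lceil(\kappa+\log(1/\eps))/\eps\rceil$. Cut $(0,1]$ at the points $e^{-\eps},\dots,e^{-r\eps}$ into cells $B_0,\dots,B_r$, and draw a uniform point $\omega_i$ in each cell. With $q(\omega)=\sup\{y:\mu[y,\infty)\ge\omega\}$, put $\Cp_\eps\mu=\sum_i|B_i|\pt{q(\omega_i)}$. Then
\begin{equation}\label{compress}
\E\,\Cp_\eps\mu=\mu\qquad\text{and}\qquad \Cp_\eps\mu\preceq_\eps\mu\quad\text{almost surely}.
\end{equation}
The first claim is the inversion method. For the second, $\Cp_\eps\mu[y,\infty)=\sum_i|B_i|\I\{\omega_i\le\mu[y,\infty)\}$ is at most the right endpoint of the cell containing $\mu[y,\infty)$. Every compression below uses fresh randomness.

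Algorithm~\ref{A1} returns a finitely supported random probability measure whose mean is the law $\mu_t$ of $Y(t)$.

\begin{algorithm}[H]
\caption{$\textsc{Sketch}(t,\eps)$}\label{A1}
\begin{algorithmic}[1]
\State Set $u=\lceil\kappa/\eps\rceil$, $K=u^4$, $N=16K$, $\eps'=\eps/(50K)$ and $z=\inf\{y\ge0:t\nu(y,\infty)\le K\}$.
\State Let $J=Y-Y^{\le z}$, let $F$ be its jump law, and let $(b_k)$ be the Poisson weights with mean $t\nu(z,\infty)$.
\State Set $F_0=\pt0$ and $F_k=\Cp_{\eps'}(F_{k-1}*\Cp_{\eps'}F)$ for $k=1,\dots,3K$.
\State Draw $J'$ from the law of $J(t)$ given that there are more than $3K$ jumps.
\State Set $\hat\mu=\sum_{k\le3K}b_kF_k+\big(\sum_{k>3K}b_k\big)\pt{J'}$. \Comment{$\hat\mu=\pt0$ if $J\equiv0$}
\For{$i=1,\dots,N$}
\State Let $\hat\pi_i$ be the empirical measure of $u^{13}$ fresh draws of $Y^{\le z}(t/N)$.
\State Replace $\hat\mu$ by $\Cp_{\eps'}(\hat\mu*\hat\pi_i)$.
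\EndFor
\State \Return $\hat\mu$.
\end{algorithmic}
\end{algorithm}

The \emph{triplet variant} avoids (O2). Write $Z=Y^{\le z}$ and $s=t/N$, and solve $sh_Z(\delta^\circ)=u^{42}$, where $h_Z$ is the function $h$ of $Z$. As in \cite{AR}, replace the martingale $W_{\delta^\circ}$ of $Z$ by a Brownian motion of equal variance, and call the result $Z^\circ$. If $sh_Z(0+)\le u^{42}$, take $Z^\circ=Z$. In both cases $Z^\circ(s)$ has at most $u^{42}$ jumps on average, and the variant draws it in place of $Z(s)$.

\subsection{Averaging over the Sticks}

A single draw of the sticks could leave a large relative variance. We instead draw a dense pool of times, from which the points $t_j$ arise by thinning. A recursion then averages over all thinnings at once.

\begin{algorithm}[H]
\caption{Estimation of $p=\P(M(T)\ge x)$}\label{A2}
\begin{algorithmic}[1]
\State Set $R=\kappa^5$. Draw a Poisson process $\mathcal P=\{s_1>\dots>s_P\}$ on $(Te^{-20\kappa},T)$ with intensity $R\,dt/t$.
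\State Set $s_0=T$, $s_{P+1}=0$, $\eps=1/(\kappa^2(P+1))$ and $V_{P+1}=\pt0$.
\For{$i=P,P-1,\dots,0$}
\State Set $w_{ij}=R^{-1}(1-R^{-1})^{j-i-1}$ for $i<j\le P$, and $w_{i,P+1}=(1-R^{-1})^{P-i}$.
\State Draw independent $\hat\mu_{ij}=\textsc{Sketch}(s_i-s_j,\eps)$ for $i<j\le P+1$.
\State Set $V_i=\Cp_\eps\big(\sum_{j>i}w_{ij}\,\hat\mu_{ij}^+*V_j\big)$.
\EndFor
\State Independently draw $D$ from \eqref{D}, with $\xi=Y$ and $m_0=\#\{j\ge1:t_j>Te^{-20\kappa}\}$.
\State \Return $L=V_0[x,\infty)+D$.
\end{algorithmic}
\end{algorithm}

We write $L^\circ$ for the value of $V_0[x,\infty)$ when the triplet variant of \textsc{Sketch} is used.

\subsection{A Simpler Estimator when $a/b\notin\mathbb Z$}\label{Sconst}

Suppose that Assumption~\ref{RV} holds and that $a'=a-(l^*-1)b>0$. Fix
\[
1<\beta<\min(\alpha,2),\qquad 0<\gamma<\min\Big(b,\ \frac{(\beta-1)a'}{16\,l^*\alpha}\Big).
\]
The number $\mathcal N$ of jumps of $X$ on $[0,n]$ with size in $(n\gamma,nb)$ is Poisson with mean $\lambda_n=n\nu(n\gamma,nb)$. Let $Z_<$, $Z_=$ and $Z_>$ be independent values of $I_0+D$, with $m_0=0$, $T=n$ and $x=na$. They are computed for $\xi=X^{<nb}$ conditioned on $\mathcal N<l^*$, $\mathcal N=l^*$ and $\mathcal N>l^*$, respectively.

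For $Z_=$, generate the jump sizes as $q_n(\omega_1),\dots,q_n(\omega_{l^*})$, where the $\omega_i$ are uniform and $q_n$ is the upper quantile function of the jump law. Let $q_\infty$ be the upper quantile function of the density proportional to $y^{-\alpha-1}$ on $(\gamma,b)$. Put $I^*=\I\{\sum_iq_\infty(\omega_i)\ge a\}$. Its mean $c^*$ depends only on $a,b,\alpha,\gamma$ and is computed once. The estimator is
\begin{equation}\label{Lconst}
\bar L_n=e^{-n\nu[nb,\infty)}\Big[\P(\mathcal N<l^*)Z_<+\P(\mathcal N=l^*)(Z_=-I^*+c^*)+\P(\mathcal N>l^*)Z_>\Big].
\end{equation}

\section{ANALYSIS OF THE ALGORITHM}\label{S4}

\subsection{Efficiency of the Estimators}

Our main result is proved in Appendices~\ref{AppA} and~\ref{AppB}.

\begin{theorem}\label{T1}
There are absolute constants $C$ and $\kappa_0$ with the following property. Let $Y$ be any L\'evy process, let $T,x>0$, let $H$ satisfy \eqref{H}, and let $\kappa\ge\kappa_0$ be an integer. Put
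\[
p=\P(M(T)\ge x),\qquad \mathcal E(\kappa)=p^2/\kappa^2+(1+TH)e^{-\kappa}.
\]
\begin{enumerate}
\item[(i)] Algorithm~\ref{A2} uses only (O1) and (O2), has expected cost at most $\kappa^C$, and satisfies
\[
L\ge0,\qquad \E L=p,\qquad \Var L\le C\mathcal E(\kappa).
\]
\item[(ii)] The estimator $L^\circ$ uses only (O1) and (O3), has expected cost at most $\kappa^C$, and satisfies $\E(L^\circ-p)^2\le C\mathcal E(\kappa)$.
\item[(iii)] Operations (O1) and (O3) also give an unbiased estimator of $p$ with variance at most $C\mathcal E(\kappa)$. It draws an index $G$ with $\P(G=j)=2^{-j}$, $j\ge1$, and its expected cost given $G$ is at most $(4^G\kappa)^C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
Let $X$ be any L\'evy process and let $a,b>0$ be arbitrary, with $\P(A_n)>0$. Run Algorithm~\ref{A2} on \eqref{red} with an integer $\kappa_n\ge\max\{\kappa_0,\,2\log(n/\P(A_n))\}$, and put $L_n=e^{-n\nu[nb,\infty)}L$. Then $L_n$ is unbiased, has expected cost at most $\kappa_n^C$, and satisfies $\Var L_n=O(\kappa_n^{-2}+n^{-1})\,\P(A_n)^2$.

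Under Assumption~\ref{RV}, one may take $\kappa_n=\lceil2(l^*\alpha+1)\log n\rceil$ for large $n$. Hence, for all $a,b>0$,
\[
\E L_n=\P(A_n),\qquad \frac{\Var L_n}{\P(A_n)^2}=O\Big(\frac1{\log^2n}\Big),\qquad \text{expected cost}=O\big((\log n)^C\big).
\]
The estimators of Theorem~\ref{T1}(ii) and (iii) obey the same bounds on the relative mean squared error.
\end{corollary}

In the range $a/b\notin\mathbb Z$ of \cite{WR20,WR23}, the cost can be made bounded. The proof is in Appendix~\ref{AppC}.

\begin{theorem}\label{T2}
Suppose that Assumption~\ref{RV} holds and $a/b\notin\mathbb Z$. Then $\bar L_n$ is unbiased, $\Var\bar L_n=o(\P(A_n)^2)$, and its expected cost is $O(1)$. It uses only (O1) and (O2), the latter at the single level $n\gamma$.
\end{theorem}

\subsection{A Lower Bound when $a/b\in\mathbb Z$}

Let $\mathcal C$ be the class of centered L\'evy processes with $\sigma=1$, with $\nu$ concentrated on $[1,\infty)$, and with
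\[
|y^3\nu[y,\infty)-1|\le(1+\log y)^{-1}\qquad(y\ge1).
\]
These processes satisfy Assumption~\ref{RV} with $\alpha=3$, and the estimates proving Corollary~\ref{Cor} and Theorem~\ref{T2} are uniform over $\mathcal C$. The next result, proved in Appendix~\ref{AppD}, shows that Theorem~\ref{T2} does not extend to integer ratios.

\begin{theorem}\label{T3}
Let $b=1$ and let $a=k$ be a positive integer. Consider an algorithm that accesses $X$ only through (O1) and (O2), with $T=n$. Suppose that for all large $n$ and all $X\in\mathcal C$ its output satisfies $\E L_n=\P(A_n)$ and $\E L_n^2\le C_1\P(A_n)^2$. Then there is $c=c(k,C_1)>0$ such that, for all large $n$, its expected cost is at least $c\log n/\log\log n$ for some $X\in\mathcal C$.
\end{theorem}

\subsection{Sketch of Proof for Theorem~\ref{T1}}

There are three steps. First, the function $h$ controls both the size of the SBA error and the concentration of an increment. Playing the two against each other gives geometric convergence with no smoothness assumption. After about $20\kappa$ sticks, the correction $D$ is so small that it needs no importance sampling.

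Second, let $th(\delta)=K$. Because $K$ is large, shifting the level by $4u\delta$ changes the tail of $Y(t)$ by at most a factor $2$, up to a negligible term. A short increment without its large jumps almost never exceeds its median by more than $4u\delta$. So the additive errors of the empirical measures become small multiplicative errors in the tail of $Y(t)$.

Third, the second moment of the average over thinnings is governed by the points that two independent thinnings share. Usually they share none. Each shared point raises the conditional probability of crossing by at most a factor $1+\log(1/p)$, because first-passage probabilities are supermultiplicative.

\section{CONCLUSIONS}

Neither hypothesis in \eqref{old} is needed for strong efficiency, and the relative error can be made to vanish. The necessary cost is bounded for non-integer $a/b$. For integer $a/b$ it lies, in the worst case, between $\log n/\log\log n$ and a power of $\log n$.

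The exponent $C$ that our proof gives is very large. Theorem~\ref{T1} is thus a statement about complexity, whereas \eqref{Lconst} is easy to implement; we have run no numerical experiments. Theorem~\ref{T1}(i) also calls (O2) at truncation levels of its own choosing, which may be small. Part (iii) avoids (O2), but we do not bound its unconditional expected cost. Whether the triplet alone always permits an unbiased estimator with finite variance and finite expected cost remains open.

\appendix

\section{The Stick-Breaking Error}\label{AppA}

In this appendix $\xi=Y+\zeta$. Here $Y$ is a L\'evy process satisfying \eqref{H}. The step function $\zeta$ has $k\ge0$ jumps, at independent uniform times in $[0,T]$. The process $Y$, the function $\zeta$ and the sticks are independent.

\begin{lemma}\label{Lsba}
For all $m\ge0$, $\ \P(S_m<x\le S_\infty)\le C(1+k+TH)(2/3)^{m/2}$.
\end{lemma}

\begin{proof}
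Let $Y_j=Y(t_{j-1})-Y(t_j)$, $\ell_j=t_{j-1}-t_j$ and $i=\lfloor m/2\rfloor$. Let $B$ be the event that $\zeta$ jumps in $[0,t_i]$ or that $\sum_{j>i}Y_j^+\ge x$. Since $\E t_i=T2^{-i}$, Result~\ref{Rsb} and \eqref{H} give $\P(B)\le(k+TH)2^{-i}$.

Outside $B$, the event $S_\infty\ge x$ forces $\xi_j>0$ for some $j\le i$. Also, outside $B$,
\[
S_\infty-S_m=\Delta:=\sum_{j>m}Y_j^+-Y(t_m)^+.
\]
Fix $j\le i$, and condition on the sticks, on $\zeta$, and on all increments except $Y_j$. This determines $\Delta$. On $B^c\cap\{\xi_j>0,\ S_m<x\le S_\infty\}$ we have $\Delta>0$, and $Y_j$ lies in a determined interval of length $\Delta$. By Result~\ref{Rconc}, this event has probability at most $\E Q_j$, where
\[
Q_j=\I\{\Delta>0\}\min\{1,\ C_0(\ell_jh(\Delta))^{-1/2}\}.
\]

Now condition only on $t_1,\dots,t_m$, and write $t=t_m$. By Result~\ref{Rsb}, $\Delta$ has the law of $M(t)-Y(t)^+$. If $Y$ has no jump of modulus $>\delta$ on $[0,t]$, then $M(t)$ and $Y(t)^+$ are both within $\sup_{s\le t}|W_\delta(s)|$ of $(d_\delta t)^+$. So \eqref{doob} gives
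\[
\P(\Delta>\delta)\le4th(\delta)\qquad(\delta>0).
\]
For $c>0$, the set $\{\delta>0:h(\delta)<c\}$ is an open half-line. Letting $\delta$ decrease to its endpoint yields $\P(\Delta>0,\ h(\Delta)<c)\le4tc$. Hence $\P(Q_j>y)\le\min\{1,4C_0^2t/(\ell_jy^2)\}$. Integrating in $y$, the conditional mean of $Q_j$ is at most $4C_0\sqrt{t_m/\ell_j}$.

Finally, $t_m/\ell_j=\frac{U_j}{1-U_j}U_{j+1}\cdots U_m$, so $\E\sqrt{t_m/\ell_j}=\frac\pi2(2/3)^{m-j}$. Sum over $j\le i$ and add $\P(B)$.
\end{proof}

\begin{lemma}\label{Ldeb}
Let $e_0=\P(S_{m_0}<x\le S_\infty)$. Then $\E D=e_0$ and $\E D^2\le C\sqrt{(1+k+TH)e_0}$.
\end{lemma}

\begin{proof}
The $I_m$ are nondecreasing, and $I_m\uparrow\I\{S_\infty\ge x\}$ almost surely by Lemma~\ref{Lsba}. This gives the mean. At most one term of \eqref{D} is nonzero, so $\E D^2=\sum_{j\ge1}\rho^{-j}\P(I_{m_0+j}\ne I_{m_0+j-1})$. The $j$th event is contained both in $\{S_{m_0}<x\le S_\infty\}$ and in $\{S_{j-1}<x\le S_\infty\}$. Bound its probability by the geometric mean of these two probabilities, and use Lemma~\ref{Lsba} and $(2/3)^{1/4}<\rho$.
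\end{proof}

\section{Proof of Theorem~\ref{T1} and Corollary~\ref{Cor}}\label{AppB}

We take $\kappa_0$ large enough for the numerical inequalities below. We first analyze one call of $\textsc{Sketch}(t,\eps)$, in its notation. Note that $u\ge\kappa$, that $1/u\le\eps$, and that $e^{-u}\le\eps e^{-\kappa}$.

If $th(0+)>K$, choose $\delta>0$ with $th(\delta)=K$. Otherwise set $\delta=0$. In both cases
\begin{equation}\label{z}
z\le\delta\qquad\text{and}\qquad t\nu(z,\infty)\le K.
\end{equation}
Only these properties of $z$ are used in the next two lemmas. Write $\bar\mu(y)=\mu_t[y,\infty)$.

\begin{lemma}\label{Lshift}
For all $y$, $\ \bar\mu(y-4u\delta)\le2\bar\mu(y)+e^{-3u}$.
\end{lemma}

\begin{proof}
Assume $\delta>0$, and put $r=4u$ and $m=\lfloor K/(16C_0^2)\rfloor$. We use a Bernoulli decomposition, as in \cite{AGKW}. By Result~\ref{Rconc}, $Y(t/m)$ falls in any interval of length $\delta$ with probability at most $1/4$. Its nondecreasing quantile function $f$ therefore satisfies $f(\omega+1/2)\ge f(\omega)+\delta$ for $\omega\in(0,1/2)$.

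Represent $Y(t)$ as $\sum_{i\le m}f(\omega_i+\chi_i/2)$, with independent $\omega_i$ uniform on $(0,1/2)$ and fair bits $\chi_i$. Let $a_k=\P(\sum\chi_i=k)$ and $\phi_k(y)=\P(Y(t)\ge y\mid\sum\chi_i=k)$. Changing $r$ randomly chosen zero bits to ones shows that $\phi_k(y-r\delta)\le\phi_{k+r}(y)$.

Let $k\le m/2+m/(16r)$. Since $16r^2\le m$, we have $k+r\le m/2+m/(8r)$. Therefore
\[
\frac{a_k}{a_{k+r}}=\prod_{i=k}^{k+r-1}\frac{i+1}{m-i}\le\Big(\frac{1+1/(4r)}{1-1/(4r)}\Big)^r\le e^{2/3}<2.
\]
These $k$ contribute at most $2\bar\mu(y)$ to $\bar\mu(y-r\delta)=\sum_k a_k\phi_k(y-r\delta)$. By Hoeffding's inequality, the other $k$ contribute at most $\exp(-m/(128r^2))\le e^{-3u}$.
\end{proof}

Put $s=t/N$, $w_-=d_\delta s-\delta$ and $w_+=d_\delta s+(3u+1)\delta$. Let $\pi$ be the law of $Y^{\le z}(s)$, and let $\mu_J$ be the law of $J(t)$, so that $\mu_t=\pi^{*N}*\mu_J$. We claim that
\begin{equation}\label{range}
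\pi(w_+,\infty)\le e^{-3u},\qquad \pi[w_-,\infty)\ge1/2 .
\end{equation}
Suppose $\delta>0$, so that $sh(\delta)=1/16$. By \eqref{z}, $Y^{\le z}(s)\le d_\delta s+W_\delta(s)$, and \eqref{doob} gives the first bound. With probability at least $1-s\nu(z,\infty)-sh(\delta)\ge7/8$, there is no jump above $z$ or below $-\delta$, and $W_\delta(s)\ge-\delta$. This gives the second. If $\delta=0$, then $Y^{\le z}(s)\le d_0s$, with equality with probability at least $15/16$.

\begin{lemma}\label{Lcomp}
Let $\pi_1,\dots,\pi_N$ be probability measures within Kolmogorov distance $u^{-6}$ of $\pi$, with $\pi_i(w_+,\infty)\le e^{-3u}$. Then $\pi_1*\dots*\pi_N*\mu_J\preceq_{\eps/2}\mu_t$.
\end{lemma}

\begin{proof}
Let $\eta=u^{-6}$ and $\vartheta=\pt0+2\eta\pt{4u\delta}$. For all $w$,
\[
\pi_i[w,\infty)\le\pi[w,\infty)+2\eta\,\pi[w-4u\delta,\infty)+e^{-3u}=(\pi*\vartheta)[w,\infty)+e^{-3u}.
\]
For $w>w_+$ this holds by hypothesis. For $w\le w_+$ we have $w-4u\delta\le w_-$, and it follows from \eqref{range}. Replacing the $\pi_i$ by $\pi*\vartheta$ one at a time gives
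\[
(\pi_1*\dots*\pi_N*\mu_J)[y,\infty)\le\sum_{j=0}^N\binom Nj(2\eta)^j\bar\mu(y-4uj\delta)+N(1+2\eta)^Ne^{-3u}.
\]
Iterating Lemma~\ref{Lshift} yields $\bar\mu(y-4uj\delta)\le2^j(\bar\mu(y)+e^{-3u})$. The right side is therefore at most $(1+4\eta)^N(\bar\mu(y)+(N+1)e^{-3u})$. To finish, note that $4\eta N=64/u^2\le\eps/2$ and $(N+1)e^{-3u}\le\eps e^{-\kappa}/2$.
\end{proof}

\begin{lemma}\label{Lsk}
The output of $\textsc{Sketch}(t,\eps)$ satisfies $\E\hat\mu=\mu_t$, and $\hat\mu\preceq_\eps\mu_t$ with probability at least $1-e^{-u}$. Its expected cost is at most $u^C$. The same holds for the triplet variant, with $\mu_t$ replaced by a law $\mu_t^\circ$ such that $\mu_t^\circ\preceq_{\eps/2}\mu_t$ and $\mu_t\preceq_{\eps/2}\mu_t^\circ$.
\end{lemma}

\begin{proof}
Compressions are conditionally unbiased, and the two factors in each convolution are independent. Hence $\E\hat\mu=\mu_J*\pi^{*N}=\mu_t$. The numbers of steps and of atoms are polynomial in $u$, as is the expected number of jumps in $J'$. This gives the cost.

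By \eqref{compress}, $F_k\preceq_{2k\eps'}F^{*k}$. By Chernoff's bound, $\sum_{k>3K}b_k\le e^{-K}\le\eps'e^{-\kappa}$. So the measure in line 5 is $\preceq_{(6K+1)\eps'}\mu_J$. After $N$ more compressions,
\[
\hat\mu\preceq_{\eps/2}\hat\pi_1*\dots*\hat\pi_N*\mu_J,
\]
because $(22K+1)\eps'\le\eps/2$. By Result~\ref{Rdkw} and \eqref{range}, the $\hat\pi_i$ satisfy the hypotheses of Lemma~\ref{Lcomp}, except with probability $N(2e^{-2u}+u^{13}e^{-3u})\le e^{-u}$.

For the triplet variant, let $Y^\circ=Z^\circ+J$, and let $\pi^\circ$ and $\mu^\circ_t$ be the laws of $Z^\circ(s)$ and $Y^\circ(t)$. There is nothing to prove if $Z^\circ=Z$. Otherwise $\delta^\circ<\delta$, since $sh_Z(\delta)\le1/16$. So $Y^\circ$ has the same $d_\delta$, $v_\delta$ and $h(\delta)$ as $Y$, and the same jumps above $z$. All the preceding arguments thus apply to $Y^\circ$, with the same $\delta$, $z$ and $w_\pm$. It remains to show that $\pi$ and $\pi^\circ$ are within Kolmogorov distance $u^{-6}$. Lemma~\ref{Lcomp}, applied to $Y$ and to $Y^\circ$, then gives the two relations.

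Write the variance of the replaced martingale at time $s$ as $V(\delta^\circ)^2$.

Suppose $V\ge u^{14}$. Split the martingale into $\lfloor V\rfloor$ increments of equal duration. In units of $\delta^\circ$, each has variance in $[1,2]$ and fourth cumulant at most $2$. The Berry--Esseen theorem bounds the distance by $Cu^{-7}$, and adding the remaining independent terms does not increase it.

Suppose $V<u^{14}$. The martingale and its Gaussian substitute each exceed $u^{11}\delta^\circ$ in modulus with probability at most $u^{-8}$. The remaining compound Poisson part has mean number of jumps $u^{42}-V\ge u^{42}/2$, all of modulus above $\delta^\circ$. By Result~\ref{Rconc}, it lies in a given interval of length $2u^{11}\delta^\circ$ with probability at most $Cu^{11-21}$. So the distance is at most $Cu^{-8}$.
\end{proof}

We turn to the pool. For a finite set $\Gamma\subset(0,T)$, let $S(\Gamma)$ be the sum of the positive parts of the increments of $Y$ over the partition of $[0,T]$ by $\Gamma$. Adding points to $\Gamma$ cannot decrease $S(\Gamma)$. Let $\Pi$ retain each point of $\mathcal P$ independently with probability $1/R$, and put
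\[
g=\P(S(\Pi)\ge x\mid\mathcal P).
\]
Then $\Pi$ has the law of $\{t_1,\dots,t_{m_0}\}$, so $\E g=p-e_0$, with $e_0$ as in Lemma~\ref{Ldeb}. The index $m_0$ is Poisson with mean $20\kappa$. By Chernoff's bound and Lemma~\ref{Lsba},
\begin{equation}\label{e0}
e_0\le\P(m_0<10\kappa)+C(1+TH)(2/3)^{5\kappa}\le C(1+TH)e^{-2\kappa}.
\end{equation}

\begin{lemma}\label{Lpool}
$\E(g-p)^2\le C\mathcal E(\kappa)$.
\end{lemma}

\begin{proof}
If $p<e^{-\kappa}$, then $\E(g-p)^2\le\E g+p^2\le2e^{-\kappa}$. So assume $p\ge e^{-\kappa}$.

Take two conditionally independent thinnings of $\mathcal P$, with independent copies of $Y$. Their intersection $\Gamma$ is a Poisson process with intensity $R^{-1}dt/t$, so $|\Gamma|$ is Poisson with mean $20\kappa^{-4}$. The other points of the two thinnings form Poisson processes $\Pi_1,\Pi_2$ with intensity $(1-R^{-1})dt/t$, and $\Gamma,\Pi_1,\Pi_2$ are independent. Hence
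\[
\E g^2=\E\phi(\Gamma)^2,\qquad \phi(\Gamma)=\P(S(\Gamma\cup\Pi_1)\ge x\mid\Gamma).
\]

Fix $\Gamma$ with $k$ points. It cuts $[0,T]$ into intervals of lengths $T_0,\dots,T_k$. On such an interval $(c,c')$, the intensity of $\Pi_1$ is at most $dt/(t-c)$. We may thus add points so that they form a full stick-breaking sequence of $(c,c')$, independently for each interval. By Result~\ref{Rsb},
\[
\phi(\Gamma)\le\P(M_0+\dots+M_k\ge x),
\]
where the $M_i$ are independent and $M_i$ has the law of $M(T_i)$.

Let $G_i(y)=\P(M_i\ge y)$. The strong Markov property at successive passage times gives $\P(M(T)>\sum y_i')\ge\prod\P(M_i>y_i')$. Letting $y_i'\uparrow y_i$, we get $\P(M(T)\ge\sum y_i)\ge\prod G_i(y_i)$. So $\sum M_i\ge x$ implies $\prod G_i(M_i)\le p$. Each $G_i(M_i)$ is stochastically at least a uniform variable $\omega_i$. Therefore
\[
\phi(\Gamma)\le\P(\omega_0\cdots\omega_k\le p)=p\sum_{i=0}^k\frac{\log^i(1/p)}{i!}\le p(1+\kappa)^k .
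\]
It follows that $\E g^2\le p^2\exp(20\kappa^{-4}(\kappa^2+2\kappa))\le p^2(1+C/\kappa^2)$. Now use $\E(g-p)^2=\E g^2-p^2+2pe_0$ and \eqref{e0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Condition on $\mathcal P$. Let $V_i^*$ be defined by the recursion of Algorithm~\ref{A2} with exact laws in place of sketches and with no compression. The weight $w_{ij}$ is the probability that $s_j$ is the next retained point after $s_i$, where $s_{P+1}$ always counts as retained. So $V_0^*$ is the conditional law of $S(\Pi)$.

Each $\hat\mu_{ij}$ is independent of $V_j$, so induction gives $\E[V_i\mid\mathcal P]=V_i^*$. Thus $L'=V_0[x,\infty)\in[0,1]$ has conditional mean $g$.

Here $u=\kappa^3(P+1)$. By Lemma~\ref{Lsk}, all sketches are $\preceq_\eps$ their means, except with probability $(P+2)^2e^{-u}\le e^{-\kappa}$. In that case induction gives $V_i\preceq_{2\eps(P+1-i)}V_i^*$, and so $L'\le e^{2/\kappa^2}(g+e^{-\kappa})$. Consequently
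\begin{equation}\label{cv}
\E[(L'-g)^2\mid\mathcal P]\le e^{2/\kappa^2}(g+e^{-\kappa})g+e^{-\kappa}-g^2\le C(g^2/\kappa^2+e^{-\kappa}).
\end{equation}
With Lemma~\ref{Lpool}, this gives $\E(L'-p)^2\le C\mathcal E(\kappa)$. By Lemma~\ref{Ldeb} and \eqref{e0}, $\E D=p-\E L'$ and $\E D^2\le C(1+TH)e^{-\kappa}$. This proves the claims on the mean and the variance. Given $P$, the expected cost is polynomial in $\kappa$ and $P$, and $P$ is Poisson with mean $20\kappa^6$. This proves the claim on the cost.

(ii) Let $g^\circ=\E[L^\circ\mid\mathcal P]$. It is given by the exact recursion with the laws $\mu_t^\circ$, and \eqref{cv} holds for the pair $(L^\circ,g^\circ)$. Each term of the recursion has at most $P+1$ factors. By the last assertion of Lemma~\ref{Lsk}, $g^\circ\le e^{1/\kappa^2}(g+e^{-\kappa})$, and the same holds with $g$ and $g^\circ$ exchanged. Hence $|g^\circ-g|\le C(g/\kappa^2+e^{-\kappa})$, and Lemma~\ref{Lpool} finishes the proof.

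(iii) Let $L_j^\circ$ be independent runs with parameter $4^j\kappa$, and return $L_0^\circ+2^G(L_G^\circ-L_{G-1}^\circ)$, as in \cite{RG}. We have $\mathcal E(4^j\kappa)\le16^{-j}\mathcal E(\kappa)$. So the mean telescopes to $p$, and the second term has second moment $\sum_j2^j\E(L^\circ_j-L^\circ_{j-1})^2\le C\mathcal E(\kappa)$. At most three runs are needed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Since $X^{<nb}\le X$ and $na\ge a$, the constant $H$ of $X$ at level $a$ is valid for every $n$. Thus $(1+TH)e^{-\kappa_n}=O(\P(A_n)^2/n)=O(p^2/n)$, and the first part follows from Theorem~\ref{T1} and \eqref{red}.

Under Assumption~\ref{RV}, pick $b'\in(a/l^*,b)$. The event $A_n$ occurs if there are exactly $l^*$ jumps above $nb'$, all of them below $nb$, and $X^{\le nb'}(n)\ge-n(l^*b'-a)$. The last condition is independent of the others. Its probability tends to $1$, by the law of large numbers and $n\nu(nb',\infty)\to0$. Hence, for large $n$,
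\[
\P(A_n)\ge(1-o(1))\frac{(n\nu(nb',nb))^{l^*}}{l^*!}\ge n^{-l^*\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{AppC}

Write $\widetilde X=X^{\le n\gamma}$. Given $\mathcal N=k$, the path $\xi=X^{<nb}$ has the form treated in Appendix~\ref{AppA}, with $Y=\widetilde X$. Integrability gives $h(na)=O(1/n)$ and $d_{na}=O(1)$ for $X$. As $\widetilde X\le X$, we may take $TH=O(1)$.

Lemma~\ref{Ldeb} and Result~\ref{Rsb} show that $\bar L_n$ is unbiased. We have $\lambda_n\to0$, and $\lambda_n\ge n^{-\alpha}$ for large $n$. In each of the three strata, $\mathcal N$ and $\tau$ are independent with bounded means, so the expected cost is $O(1)$.

We next show that, for each fixed $y>0$ and all large $n$,
\begin{equation}\label{small}
\P\Big(\sup_{t\le n}\widetilde X(t)\ge ny\Big)\le n^{-(\beta-1)y/(4\gamma)} .
\end{equation}
Let $\theta=(\beta-1)\log n/(2n\gamma)$. Since $\E\widetilde X(1)\le0$,
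\[
\log\E e^{\theta\widetilde X(1)}\le\frac{\sigma^2\theta^2}2+\int_{w\le n\gamma}(e^{\theta w}-1-\theta w)\,\nu(dw).
\]
The integral over $w\le1$ is $o(\theta)$ by dominated convergence. For $v\ge0$ we have $e^v-1-v\le v^\beta e^v$. So the integral over $(1,n\gamma]$ is at most $\theta^\beta n^{(\beta-1)/2}\int_{w>1}w^\beta\nu(dw)=o(\theta)$. Doob's inequality now bounds the left side of \eqref{small} by $\exp(-\theta ny+o(\theta n))\le e^{-\theta ny/2}$, as claimed.

Let $\widetilde S$ be the value of $S_\infty$ for the path $\widetilde X$. It has the law of $\sup_{t\le n}\widetilde X(t)$. If $\Sigma$ is the sum of the $\mathcal N$ large jumps, then
\begin{equation}\label{sand}
\widetilde X(n)+\Sigma\le S_0\le S_\infty\le\widetilde S+\Sigma .
\end{equation}

If $\mathcal N<l^*$, then $S_\infty\ge na$ requires $\widetilde S\ge na'$. By \eqref{small} and the choice of $\gamma$, this has probability $o(\lambda_n^{4l^*})$. Lemma~\ref{Ldeb} gives $\E Z_<^2=o(\lambda_n^{2l^*})$.

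If $\mathcal N>l^*$, Lemma~\ref{Ldeb} gives $\E Z_>^2=O(1)$, while $\P(\mathcal N>l^*)=O(\lambda_n^{l^*+1})$.

If $\mathcal N=l^*$, regular variation gives $\Sigma/n\to\sum_iq_\infty(\omega_i)$, and this limit has a continuous law. Both $\widetilde X(n)/n$ and $\widetilde S/n$ tend to $0$ in probability, by the law of large numbers and \eqref{small}. By \eqref{sand}, $I_0$ and $\I\{S_\infty\ge na\}$ both equal $I^*$ with probability tending to $1$. So $e_0\to0$, and Lemma~\ref{Ldeb} gives $\E(Z_=-I^*)^2\to0$.

Together these estimates show that $\E(\bar L_n-c^*\lambda_n^{l^*}/l^*!)^2=o(\lambda_n^{2l^*})$. Since $l^*b>a$, we have $c^*>0$. Hence $\P(A_n)\sim c^*\lambda_n^{l^*}/l^*!$ and $\Var\bar L_n=o(\P(A_n)^2)$. \qed

\section{Proof of Theorem~\ref{T3}}\label{AppD}

We construct a process and many perturbations of it. Each perturbation makes $A_n$ much more likely, but one query can detect at most two of them. Constants here may depend on $k$, and $n$ is large. Put
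\[
\Lambda=\log n,\qquad w=\Lambda^{2k+5},\qquad r=\Big\lfloor\frac{\Lambda}{8\log w}\Big\rfloor,\qquad y_i=n^{3/4}w^i,\qquad m_i=n^{-3}(y_i/n)^{3/k}\quad(0\le i\le r).
\]
Then $y_r\le n^{7/8}$ and $\sum_{i'\le i}m_{i'}\le2m_i$.

Start from the measure $3y^{-4}dy$ on $[1,\infty)$. Delete its mass on $(n-n/\Lambda^2,n)$, and add an atom of mass $m_i$ at $n-y_i$ for each $i$. Call the result $\nu_0$. For $1\le j\le r$, obtain $\nu_j$ from $\nu_0$ by moving the atom at $n-y_j$ to $n-y_{j-1}$. The tails have changed by at most $4n^{-3}/\Lambda^2$, and only below $n$. So the centered processes $X_j$ with $\sigma=1$ and L\'evy measures $\nu_j$ belong to $\mathcal C$. In particular they have $v_\delta\le7$ and $d_\delta\le0$. Let $p_j$ be the probability of $A_n$ for $X_j$.

We first bound $p_0$ from above. Let $\Phi(y)=\P(\sup_{t\le n}X_0^{\le n/\Lambda^2}(t)\ge y)$. Apply \eqref{doob} with $\delta=y/\Lambda^2$, and add the probability of a jump in $(\delta,n/\Lambda^2]$. This gives
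\[
\Phi(n)\le e^{1-\Lambda^2},\qquad \Phi(y)\le3n\Lambda^6y^{-3}\quad(n^{3/4}\le y\le n).
\]
Call a jump large if it exceeds $n/\Lambda^2$, and call $n$ minus its size its deficit. The expected number of large jumps is at most $2\Lambda^6n^{-2}$. We split $A_n$ into four cases.
\begin{itemize}
\item More than $k$ large jumps contribute at most $(2\Lambda^6n^{-2})^{k+1}$.
\item Fewer than $k$ large jumps contribute at most $\Phi(n)$.
\item Exactly $k$ large jumps, with largest deficit at least $n/\Lambda^2$, contribute at most $(2\Lambda^6n^{-2})^k\Phi(n/\Lambda^2)$.
\item Exactly $k$ large jumps, with largest deficit $y_i$, contribute at most $(2nm_i)^k\Phi(y_i)=O(\Lambda^6n^{-2k-2})$ for each $i$.
\end{itemize}
Hence $p_0=O(\Lambda^{6k+12}n^{-2k-2})$.

Next let $j\ge1$ and $y=y_{j-1}$. The event $A_n$ occurs for $X_j$ if the jumps above $(k+1)y$ consist of $k$ jumps of size $n-y$ and one jump in $((k+1)y,2(k+1)y]$, and if $X_j^{\le(k+1)y}(n)\ge-y$. The last variable is independent of those jumps, with mean $o(1)$ and variance $O(n)=o(y^2)$. The expected number of jumps above $(k+1)y$ tends to $0$. So, for some $c'>0$,
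\[
p_j\ge c'(nm_j)^k\,ny^{-3}=c'w^3n^{-2k-2}.
\]
Since $w^3=\Lambda^{6k+15}$, it follows that $\min_{j\ge1}p_j/p_0\to\infty$.

Now run the algorithm on $X_0$ and on $X_j$ with the same internal randomness, coupling the answers to (O2) maximally. Let $Q$ be the expected number of queries for $X_0$.

A tail query distinguishes $\nu_j$ from $\nu_0$ only if its argument lies in $[n-y_j,n-y_{j-1}]$. An inverse query does so only if its argument lies between $\nu_0(n-y_j,\infty)$ and $\nu_0[n-y_j,\infty)$, endpoints included. Thus each (O1) query distinguishes at most two values of $j$.

For an (O2) query, the moved atom produces a jump with probability at most $nm_j\le n^{-2}$. The two drifts differ by at most $m_jy_j\le n^{-2}$. Because of the Brownian component, this changes the law by at most $\sqrt n\,n^{-2}$ in total variation. So the two answers differ with probability at most $2n^{-3/2}$.

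Averaging over $j$, we find $j\ge1$ for which the two runs diverge with probability at most $(2/r+2n^{-3/2})Q\le3Q/r$. Let $L^{(0)}$ and $L^{(j)}$ be the two outputs. By the Cauchy--Schwarz inequality,
\[
p_j=\E L^{(j)}\le\E|L^{(0)}|+\sqrt{3Q/r}\,\sqrt{\E(L^{(j)})^2}\le\sqrt{C_1}\,p_0+\sqrt{3C_1Q/r}\;p_j .
\]
If $Q\le r/(12C_1)$, this gives $p_j\le2\sqrt{C_1}\,p_0$, which is false for large $n$. Hence $Q>r/(12C_1)$, and $r$ is of order $\log n/\log\log n$. \qed

\end{document}
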